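# A dimension-counting proof of the optimality of low-rank posterior covariance updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carere and Lie determined the best rank-$r$ update of the prior covariance in a linear Gaussian inverse problem on a Hilbert space, simultaneously for a class of spectral losses, and decided when it is unique. Their proof differentiates the loss, classifies its stationary points and works around a failure of coercivity. We prove the full theorem by one dimension count and one comparison of traces. The key observation is that a rank-$r$ update agrees with the prior covariance on a subspace of codimension at most $r$. The proof is self-contained and needs no regularity of the loss.

## 1. Introduction

### 1.1 The theorem

Let $\mathcal H$ be a real separable Hilbert space, of finite or infinite dimension. We write $zz^*$ for the operator $h\mapsto\langle z,h\rangle z$. The notation $C>0$ means that $\langle Ch,h\rangle>0$ for all $h\ne0$. The inverse of an injective operator is defined on its range. Eigenvalues are counted with multiplicity.

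Let the prior covariance $C_{\rm pr}>0$ be self-adjoint and trace class, and put $S=C_{\rm pr}^{1/2}$. Let $G:\mathcal H\to\mathbb R^n$ be a bounded linear forward map, and let the noise covariance $C_{\rm obs}$ be a symmetric positive definite $n\times n$ matrix. The posterior covariance [9, Example 6.23] is
$$
C_{\rm pos}=C_{\rm pr}-C_{\rm pr}G^*(C_{\rm obs}+GC_{\rm pr}G^*)^{-1}GC_{\rm pr}.\tag{1}
$$

Fix $r\ge1$. The approximation classes of [1] are
$$
\mathscr C_r=\{C_{\rm pr}-KK^*>0:\ \operatorname{ran}K\subset\operatorname{ran}C_{\rm pr}\},\qquad
\mathscr P_r=\{C_{\rm pr}^{-1}+UU^*\},
$$
where $K,U:\mathbb R^r\to\mathcal H$ are linear. It costs nothing to work in the larger class
$$
\mathscr A_r=\{C=C^*:\ \operatorname{rank}(C-C_{\rm pr})\le r,\ \ aC_{\rm pr}\le C\le bC_{\rm pr}\text{ for some }a,b>0\}.
$$

For $C\in\mathscr A_r$, define the Feldman–Hájek operator and the loss by
$$
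R(C)=(C^{-1/2}C_{\rm pos}^{1/2})(C^{-1/2}C_{\rm pos}^{1/2})^*-I,\qquad
L_f(C)=\sum_j f(\theta_j),
$$
where the $\theta_j$ are the nonzero eigenvalues of $R(C)$. In [1] these are written $R(C_{\rm pos}\Vert C)$ and $\mathcal L_f(C_{\rm pos}\Vert C)$. We assume of $f:(-1,\infty)\to\mathbb R$ only that
$$
f(0)=0,\qquad f(t)>0\ \text{ for }t\neq0,\qquad f\text{ is strictly decreasing on }(-1,0].\tag{F}
$$
Every function allowed in [1] satisfies (F). Those functions are $C^1$, with $f(0)=0$ and $tf'(t)>0$ for $t\ne0$, and they are also required to tend to infinity at infinity and to have $f'$ Lipschitz at $0$.

In Section 2 we check that $R(C)$ and $L_f(C)$ are well defined, and that
$$
R(C_{\rm pr})=\sum_{i=1}^p\lambda_iw_iw_i^*,\qquad -1<\lambda_1\le\dots\le\lambda_p<0,\qquad p=\operatorname{rank}G.\tag{2}
$$
Here the $w_i$ are orthonormal eigenvectors, and for every choice they lie in $\operatorname{ran}S$. Set $\lambda_i=0$ for $i>p$, and omit the corresponding terms from the sums
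$$
C_r^{\rm opt}=C_{\rm pr}+\sum_{i\le r}\lambda_i(Sw_i)(Sw_i)^*,\qquad
P_r^{\rm opt}=C_{\rm pr}^{-1}+\sum_{i\le r}\frac{-\lambda_i}{1+\lambda_i}(S^{-1}w_i)(S^{-1}w_i)^*.
$$

**Theorem.** *Let $f$ satisfy* (F).

**(a)** *We have $\mathscr C_r\subset\mathscr A_r$, and inversion is a bijection from $\mathscr C_r$ onto $\mathscr P_r$. Moreover $C_r^{\rm opt}\in\mathscr C_r$, and its inverse is $P_r^{\rm opt}$.*

**(b)** *Every $C\in\mathscr A_r$ satisfies*
$$
L_f(C)\ge\sum_{i>r}f(\lambda_i).
$$
*Equality holds if and only if $C=C_r^{\rm opt}$ for some choice of the eigenvectors in* (2).

**(c)** *Consequently $C_r^{\rm opt}$ minimises $L_f$ over $\mathscr C_r$ and over $\mathscr A_r$, and $P_r^{\rm opt}$ minimises $L_f(P^{-1})$ over $P\in\mathscr P_r$. In each problem the minimiser is unique if and only if $\lambda_{r+1}=0$ or $\lambda_r<\lambda_{r+1}$.*

By (b), the set of minimisers does not depend on $f$. It is therefore also the solution set of the problem posed in [1], which is to minimise all the losses at once. Thus the theorem contains the main theorem of [1, Section 4.4]. Its corollary on divergences between Gaussian measures is proved in Section 4.

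### 1.2 Previous work

Flath et al. [3] used the approximation $C_r^{\rm opt}$ in computations. Spantini et al. [2, Theorem 2.3] proved its optimality in finite dimensions for a class of $C^1$ spectral losses. Their proof uses coercivity and Lewis's theorem on derivatives of spectral functions [4].

Carere and Lie [1] obtained the Hilbert space theorem and the exact uniqueness criterion. Theirs is the only proof of the full statement that I know of. It has four parts:

1. The two approximation classes are related through the Feldman–Hájek theorem, polar decompositions and adjoints of unbounded operators.
2. The map $(x_i)\mapsto\sum f(x_i)$ is shown to be Fréchet differentiable on $\ell^2$. Lewis's theorem is transferred to subspaces of Hilbert–Schmidt operators, which gives the Gateaux derivative of the loss in $U$.
3. All stationary points are classified.
4. The loss is not coercive in infinite dimensions. It is shown to be coercive on finite-dimensional subspaces, and a localisation argument shows that the best stationary point is a global minimiser.

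For matrices, Bock and Andersen [5, 6] treat the log-determinant (Kullback–Leibler) losses by a trace inequality. The proof of [5, Theorem 2] also bounds one extreme generalised eigenvalue by a Rayleigh quotient, which corresponds to the case $j=1$ of (10) below. These arguments do not address general $f$, infinite dimensions or uniqueness.

### 1.3 What is new

The contribution is the proof. Section 3 replaces parts 2–4 above by elementary linear algebra, in which a single orthonormal family of test vectors gives both the lower bound and its equality case. Two short lemmas replace part 1. No result of [1] or [2] is used, and only self-adjoint operators of finite rank are diagonalised.

The argument also proves slightly more than [1]. The function $f$ need not be continuous or unbounded. The competing updates may be indefinite and need not have range in $\operatorname{ran}C_{\rm pr}$.

The devices used are classical. The dimension count is the one behind the Courant–Fischer theorem, Weyl's inequalities and the usual proof of the Eckart–Young–Mirsky theorem. The trace comparison is in the spirit of Ky Fan's maximum principle. See [7] for this background. Lemma 1 uses Douglas's factorisation argument [8], and the inversion formula in Lemma 2 is the one used in [1–3]. All of these steps are proved below.

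## 2. Preliminaries

A bounded, injective, self-adjoint operator $B$ has dense range. Hence the map $X\mapsto BXB$ on bounded operators is injective and preserves rank, and $BXB\ge0$ if and only if $X\ge0$. We refer to these facts as *cancelling* $B$.

Put $Z=SG^*C_{\rm obs}^{-1/2}$, which has rank $p$. Then (1) reads
$$
C_{\rm pos}=S(I+R_0)S,\qquad R_0:=-Z(I+Z^*Z)^{-1}Z^*=(I+ZZ^*)^{-1}-I.\tag{3}
$$
So $R_0$ is self-adjoint of rank $p$, its nonzero eigenvalues lie in $(-1,0)$, and its range lies in $\operatorname{ran}S$. Also,
$$
(1+\|Z\|^2)^{-1}C_{\rm pr}\le C_{\rm pos}\le C_{\rm pr}.
$$

**Lemma 1.** *Let $C\in\mathscr A_r$. Then $R(C)$ is well defined, self-adjoint and of finite rank, and its eigenvalues exceed $-1$. It is the only bounded operator $R$ such that*
$$
C^{1/2}RC^{1/2}=C_{\rm pos}-C.\tag{4}
$$

*Proof.* Both $C$ and $C_{\rm pos}$ lie between positive multiples of $C_{\rm pr}$. Hence $C>0$, and $aC\le C_{\rm pos}\le bC$ for some $a,b>0$.

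By the upper bound, the map $C^{1/2}h\mapsto C_{\rm pos}^{1/2}h$ extends to a bounded operator on $\mathcal H$. Its adjoint $T$ satisfies $C^{1/2}T=C_{\rm pos}^{1/2}$. Thus $C^{-1/2}C_{\rm pos}^{1/2}=T$ is bounded and everywhere defined, and $R(C)=TT^*-I$ satisfies (4). Cancelling $C^{1/2}$ gives uniqueness, finite rank, and $I+R(C)\ge aI$. ∎

In particular $R(C_{\rm pr})=R_0$ by (3). This proves (2), with $w_i\in\operatorname{ran}R_0\subset\operatorname{ran}S$.

**Lemma 2.** *Let $0\le k\le r$, let $z_1,\dots,z_k\in\operatorname{ran}S$ be orthonormal, and let $t_i\in(-1,0)$ and $d_i\in(0,\infty)$ be related by $(1+t_i)(1+d_i)=1$. Then*
$$
C=S\Big(I+\sum_it_iz_iz_i^*\Big)S\qquad\text{and}\qquad P=C_{\rm pr}^{-1}+\sum_id_i(S^{-1}z_i)(S^{-1}z_i)^*
$$
*are inverse to each other. As the data vary, $C$ runs through $\mathscr C_r$ and $P$ runs through $\mathscr P_r$.*

*Proof.* The operator $M=I+\sum t_iz_iz_i^*$ has inverse $I+\sum d_iz_iz_i^*$, and both map $\operatorname{ran}S$ into itself. So $C=SMS$ is a bijection from $\mathcal H$ onto $\operatorname{ran}C_{\rm pr}$, with inverse $S^{-1}M^{-1}S^{-1}$. This inverse equals $P$, because $\langle z_i,S^{-1}h\rangle=\langle S^{-1}z_i,h\rangle$ for $h\in\operatorname{ran}S$. Clearly $P\in\mathscr P_r$. Also $C\in\mathscr C_r$, since $C>0$ and $Sz_i\in\operatorname{ran}C_{\rm pr}$.

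Conversely, let $V:\mathbb R^r\to\mathcal H$ be linear. The nonnegative operator $SVV^*S$ has rank at most $r$ and range in $\operatorname{ran}S$. So it equals $\sum_{i\le k}c_iz_iz_i^*$, with $c_i>0$ and with $k$ and the $z_i$ as in the statement.

- To obtain $P=C_{\rm pr}^{-1}+UU^*$, take $V=U$ and $d_i=c_i$, and cancel $S$.
- To obtain $C=C_{\rm pr}-KK^*\in\mathscr C_r$, take $V=C_{\rm pr}^{-1}K$ and $t_i=-c_i$. These values are allowed because $1+t_i=\langle CS^{-1}z_i,S^{-1}z_i\rangle>0$. ∎

Since $M$ lies between positive multiples of $I$, we get $\mathscr C_r\subset\mathscr A_r$. The choice $z_i=w_i$, $t_i=\lambda_i$ for $i\le\min(r,p)$ gives the pair $C_r^{\rm opt},P_r^{\rm opt}$. This proves part (a).

## 3. Proof of optimality and uniqueness

Put $q=\max(p-r,0)$. If $q=0$, the families and sums indexed by $j\le q$ below are empty, and the argument applies unchanged. By (2) and (3),
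$$
C_{\rm pos}-C_r^{\rm opt}=\sum_{j\le q}\lambda_{r+j}(Sw_{r+j})(Sw_{r+j})^*.\tag{5}
$$

Fix $C\in\mathscr A_r$. Write $R=R(C)$ and
$$
N=\ker(C-C_{\rm pr}),
$$
a subspace of codimension at most $r$. To each $h\in N$ attach the two vectors
$$
x=Sh,\qquad y=C^{1/2}h.
$$
Since $Ch=C_{\rm pr}h$, equations (3) and (4) give, for any $h,h'\in N$ and their attached vectors,
$$
C^{1/2}y=Sx,\qquad \langle y,y'\rangle=\langle x,x'\rangle,\qquad \langle Ry,y'\rangle=\langle R_0x,x'\rangle.\tag{6}
$$
Indeed, the common values of the two sides are $Ch$, $\langle Ch,h'\rangle$ and $\langle(C_{\rm pos}-C)h,h'\rangle$, respectively.

### Step 1. The loss of $C_r^{\rm opt}$

If $C=C_r^{\rm opt}$, the vectors $h_j=S^{-1}w_{r+j}$, $j\le q$, lie in $N$. By (6), the attached $y_j$ are orthonormal and satisfy $C^{1/2}y_j=Sw_{r+j}$. By (5), the operator $\sum_{j\le q}\lambda_{r+j}y_jy_j^*$ solves (4), so it equals $R$. Hence
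$$
L_f(C_r^{\rm opt})=\sum_{i>r}f(\lambda_i).
$$

### Step 2. The lower bound

Now let $C\in\mathscr A_r$ be arbitrary. For $j\le q$ put $E_j=\operatorname{span}(w_1,\dots,w_{r+j})$. Expanding in the $w_i$ shows that
$$
\langle R_0x,x\rangle\le\lambda_{r+j}\|x\|^2\quad\text{for }x\in E_j,\qquad\text{with equality only if }R_0x=\lambda_{r+j}x.\tag{7}
$$

Choose $h_1,\dots,h_q$ successively so that
$$
h_j\in N,\qquad x_j=Sh_j\in E_j,\qquad x_1,\dots,x_q\text{ are orthonormal}.\tag{8}
$$
This is possible because $S^{-1}E_j$ has dimension $r+j$, while the requirements $h_j\in N$ and $Sh_j\perp x_1,\dots,x_{j-1}$ amount to at most $r+j-1$ linear conditions.

By (6), the vectors $y_j=C^{1/2}h_j$ are orthonormal too. Since $x_1,\dots,x_j\in E_j$, (6) and (7) give
$$
\langle Ry,y\rangle\le\lambda_{r+j}\|y\|^2\quad\text{for }y\in\operatorname{span}(y_1,\dots,y_j).\tag{9}
$$
Therefore $R$ has at least $j$ eigenvalues that are at most $\lambda_{r+j}$. Otherwise this $j$-dimensional span would contain a nonzero vector orthogonal to all the corresponding eigenvectors, and that vector would violate (9).

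List the nonzero eigenvalues of $R$ as $\theta_1\le\dots\le\theta_k$. We have shown that $k\ge q$ and
$$
\theta_j\le\lambda_{r+j}<0\qquad(j\le q).\tag{10}
$$
By (F),
$$
L_f(C)=\sum_{j\le k}f(\theta_j)\ \ge\ \sum_{j\le q}f(\theta_j)\ \ge\ \sum_{j\le q}f(\lambda_{r+j})=\sum_{i>r}f(\lambda_i).\tag{11}
$$

### Step 3. The equality case

Suppose that equality holds in (11). By (F), $k=q$ and $\theta_j=\lambda_{r+j}$ for all $j\le q$. In particular,
$$
R\le0\qquad\text{and}\qquad\operatorname{tr}R=\sum_{j\le q}\lambda_{r+j}.
$$
Extend $y_1,\dots,y_q$ to an orthonormal basis $(y_j)$ of $\mathcal H$. For every $j$ we have
$$
\langle Ry_j,y_j\rangle\le\lambda_{r+j}.
$$
For $j\le q$ this follows from (9), and for $j>q$ it holds because $R\le0$ and $\lambda_{r+j}=0$. Both sides sum to $\operatorname{tr}R$, so equality holds for every $j$.

For $j>q$, equality and $R\le0$ give $Ry_j=0$. For $j\le q$, equality together with (6) and (7) gives
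$$
R_0x_j=\lambda_{r+j}x_j.
$$
By (6) again, $\langle Ry_j,y_l\rangle=\lambda_{r+j}\delta_{jl}$ for $j,l\le q$. Thus $R=\sum_{j\le q}\lambda_{r+j}y_jy_j^*$, and (4) and (6) yield
$$
C_{\rm pos}-C=\sum_{j\le q}\lambda_{r+j}(Sx_j)(Sx_j)^*.\tag{12}
$$

The $x_j$ are orthonormal eigenvectors of $R_0$ with eigenvalues $\lambda_{r+1},\dots,\lambda_p$. Completing them within each eigenspace gives a choice of eigenvectors in (2) with $w_{r+j}=x_j$. For that choice, (5) and (12) show that $C=C_r^{\rm opt}$. Together with Steps 1 and 2, this proves (b).

### Step 4. Uniqueness

The optimality statements in (c) follow from (a) and (b). Those parts also show, after cancelling $S$, that the minimiser is unique exactly when the operator $\sum_{i\le r}\lambda_iw_iw_i^*$ is the same for all choices of eigenvectors.

If $\lambda_{r+1}=0$, this operator is $R_0$. If $\lambda_r<\lambda_{r+1}$, it is $R_0$ composed with the orthogonal projection onto the sum of the eigenspaces with eigenvalue at most $\lambda_r$. In both cases it does not depend on the choice. In the remaining case $\lambda_r=\lambda_{r+1}<0$, and exchanging $w_r$ with $w_{r+1}$ changes it. This proves (c) and completes the proof of the theorem. ∎

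## 4. Divergences between the Gaussian measures

Fix $m\in\mathcal H$. For $C\in\mathscr A_r$ put $\mu=\mathcal N(m,C_{\rm pos})$ and $\nu=\mathcal N(m,C)$. With the normalisations of [1], the Kullback–Leibler and Rényi divergences are
$$
D_1=D_{\rm KL}(\mu\Vert\nu),\qquad D_0=D_{\rm KL}(\nu\Vert\mu),\qquad
D_\rho=\frac{-1}{\rho(1-\rho)}\log\int\Big(\frac{d\mu}{d\nu}\Big)^{\rho}d\nu\quad(0<\rho<1).
$$
The Amari divergence of order $\rho\in(0,1)$ and the Hellinger distance are, respectively,
$$
\frac{1-e^{-\rho(1-\rho)D_\rho}}{\rho(1-\rho)}\qquad\text{and}\qquad\sqrt{2-2e^{-D_{1/2}/4}}.\tag{13}
$$
Exchanging $\mu$ and $\nu$ replaces $\rho$ by $1-\rho$, so the reversed divergences are included.

Let $f_\rho(t)$ be the value of $D_\rho$ for the one-dimensional pair $\mathcal N(0,1+t)$, $\mathcal N(0,1)$. Gaussian integration gives
$$
f_1(t)=\frac{t-\log(1+t)}2,\qquad f_0(t)=\frac12\Big(\log(1+t)-\frac t{1+t}\Big),
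$$
$$
f_\rho(t)=\frac{\log(1+(1-\rho)t)-(1-\rho)\log(1+t)}{2\rho(1-\rho)}\qquad(0<\rho<1).
$$

**Corollary.** *The measures $\mu$ and $\nu$ are equivalent for every $C\in\mathscr A_r$. Each of the divergences above is minimised by $C_r^{\rm opt}$, over $\mathscr C_r$ and over $\mathscr A_r$. The minimiser is unique if and only if $\lambda_{r+1}=0$ or $\lambda_r<\lambda_{r+1}$. The minimum of $D_\rho$ is $\sum_{i>r}f_\rho(\lambda_i)$ for $0\le\rho\le1$, and substitution in* (13) *gives the other minima.*

*Proof.* By translation we may assume $m=0$. Write $R(C)=\sum_{j\le k}\theta_je_je_j^*$ with orthonormal $e_j$. The map $C^{1/2}h\mapsto\langle h,\cdot\rangle$ extends to a linear isometry from $\mathcal H$ into $L^2(\nu)$, whose values are centred and jointly Gaussian. The images $\xi_j$ of the $e_j$ are therefore independent standard normal variables. For each $h\in\mathcal H$,
$$
\langle h,\cdot\rangle=\sum_{j\le k}\langle C^{1/2}h,e_j\rangle\,\xi_j+\eta_h,
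$$
where $\eta_h$ is a centred Gaussian variable independent of $(\xi_1,\dots,\xi_k)$.

Let $g_t>0$ be the density of $\mathcal N(0,1+t)$ with respect to $\mathcal N(0,1)$. Reweight $\nu$ by $\prod_jg_{\theta_j}(\xi_j)$. The variables $\xi_1,\dots,\xi_k,\eta_h$ remain independent centred Gaussians, and the only change is that $\xi_j$ now has variance $1+\theta_j$. Thus $\langle h,\cdot\rangle$ becomes a centred Gaussian with variance
$$
\langle Ch,h\rangle+\sum_j\theta_j\langle C^{1/2}h,e_j\rangle^2=\langle C_{\rm pos}h,h\rangle,
$$
by (4). The reweighted measure is therefore $\mu$, that is,
$$
\frac{d\mu}{d\nu}=\prod_{j\le k}g_{\theta_j}(\xi_j)>0.
$$
This proves equivalence. By independence it also gives $D_\rho=\sum_jf_\rho(\theta_j)=L_{f_\rho}(C)$ for $0\le\rho\le1$.

For all these $\rho$ we have $f_\rho(0)=0$ and
$$
f_\rho'(t)=\frac{t}{2(1+t)(1+(1-\rho)t)},
$$
which has the sign of $t$ on $(-1,\infty)$. So $f_\rho$ satisfies (F), and the theorem applies. The quantities in (13) are strictly increasing functions of $D_\rho$ and $D_{1/2}$, so they have the same minimisers. ∎
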